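# Maxwell versus Dirichlet eigenvalues: an index gap of order $k^{2/3}$ on every Lipschitz domain

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz domain with outer normal $\nu$. Let $\lambda_1<\lambda_2\le\dots$ be the eigenvalues of the Dirichlet Laplacian $H$, and let $\alpha_1\le\alpha_2\le\dots$ be those of
$$\operatorname{curl}\operatorname{curl}u=\alpha u,\qquad \operatorname{div}u=0,\qquad u\times\nu|_{\partial\Omega}=0.$$
Put $N_D(\lambda)=\#\{k:\lambda_k\le\lambda\}$ and $N_M(\lambda)=\#\{k:\alpha_k<\lambda\}$.

**Previous results.**

- Rohleder [R] proved $\alpha_{2k+1}\le\lambda_k$. The inequality is strict if $\lambda_k$ is simple or $\Omega$ is a polyhedron. He asked whether it is always strict.
- Fries, Goffeng and Miranda [FGM] extended the argument to differential forms. Their version gives $\alpha_{2k+m_k}\le\lambda_k$, where $m_k$ is the multiplicity of $\lambda_k$. To my knowledge this is the best bound for general Lipschitz domains. It gives no gain at simple eigenvalues.
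- For smooth domains satisfying additional hypotheses on the billiard flow, the two-term asymptotics of Ivrii [I] and Safarov [S] give $N_M(\lambda)-2N_D(\lambda)\sim|\partial\Omega|\lambda/(8\pi)$.

We prove a lower bound of the same order with no additional smoothness and no dynamical hypothesis. Let $\eta\in[0,1]$ be the proportion of periodic billiard trajectories, defined in Section 3.

**Theorem 1.** For every bounded connected Lipschitz domain $\Omega\subset\mathbb R^3$,
$$\liminf_{\lambda\to\infty}\frac{N_M(\lambda)-2N_D(\lambda)}{\lambda}\ \ge\ \frac{|\partial\Omega|}{8\pi}\Big(1-\frac{2\eta}3\Big)\ \ge\ \frac{|\partial\Omega|}{24\pi}.$$

**Corollary 2.** For every such $\Omega$ there are $k_0(\Omega)$ and $c_\Omega>0$ such that
$$\alpha_{2k+\lceil 0.97\,k^{2/3}\rceil}<\lambda_k\quad\text{for all }k\ge k_0(\Omega),$$
$$\alpha_{2k+\lceil c_\Omega k^{2/3}\rceil}\le\lambda_k\quad\text{for all }k\ge1.$$

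The exponent $2/3$ is optimal. All polyhedra have $\eta=0$, and the resulting constant $1/(8\pi)$ is optimal too. The proof does not give an effective value of $k_0(\Omega)$.

In particular, Rohleder's inequality is strict for all but finitely many $k$. Exceptions do occur: the ball has $\alpha_9=\lambda_4$, so his question has a negative answer. These examples are checked in Section 8.

**Method.** We bound $N_M-2N_D$ below by the negative index of an operator built from $H$ and $\nabla$. This is a Schur complement version of Rohleder's argument. At high frequency the operator reduces to explicit one-dimensional operators on billiard trajectories. The reduction needs an Egorov theorem for Lipschitz domains, which we prove.

The use of semiclassical measures at a boundary follows Gérard and Leichtnam [GL]. The Bessel inequality for normal derivatives is in the spirit of Barnett and Hassell [BH]. The role of periodic trajectories is familiar from the smooth theory [SV].

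**Conventions.** Inner products are antilinear in the first argument. For a compact self-adjoint operator $T$ and $\delta\ge0$, let $n_\delta(T)$ count its eigenvalues strictly below $-\delta$. Functions on $\Omega$ and operators on $L^2(\Omega)$ are extended by zero. The Hilbert–Schmidt norm is $\|\cdot\|_2$.

We use the standard fact that $\partial\Omega$ is covered, up to a null set, by countably many $C^1$ surfaces. Also, the tangent planes of $\partial\Omega$ and of any $C^1$ surface agree almost everywhere on their intersection [F].

## 2. Reduction to the Dirichlet Laplacian

Put $P_j=-i\partial_jH^{-1/2}$ and $P=(P_1,P_2,P_3)$. Then $\sum_jP_j^*P_j=1$ on $L^2(\Omega)$.

**Lemma 3.** If $\lambda>0$ is not an eigenvalue of $H$, then
$$N_M(\lambda)-2N_D(\lambda)\ge n_0(T),\qquad T=(H-\lambda)^{-1}-\sum_jP_j^*(H-\lambda)^{-1}P_j.$$

*Proof.* On $H_0(\operatorname{curl})\cap H(\operatorname{div})$ consider
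$$q(w)=\|\operatorname{curl}w\|^2+\|\operatorname{div}w\|^2-\lambda\|w\|^2.$$
By [R, Section 2], the spectrum of the form $\|\operatorname{curl}w\|^2+\|\operatorname{div}w\|^2$ is the union of the $\alpha_k$ and the $\lambda_k$, with multiplicities. So $q$ has negative index $N_M(\lambda)+N_D(\lambda)$. On $H_0^1(\Omega)^3$ we have $q(w)=\|\nabla w\|^2-\lambda\|w\|^2$, which has negative index $3N_D(\lambda)$.

For $f\in L^2(\Omega)$ set $v=P(H-\lambda)^{-1}f$ and $u=(H-\lambda)^{-1}Pf$. The field $v$ is the gradient of an element of $\operatorname{dom}H^{3/2}$. Hence $\operatorname{div}v\in H_0^1$, and $q(v,w)=\langle Pf,w\rangle$ for every $w$ in the form domain. Also $q(u,w)=\langle Pf,w\rangle$ for $w\in(H_0^1)^3$.

Thus $v-u$ is $q$-orthogonal to $(H_0^1)^3$, and
$$q(v-u)=\langle Pf,v-u\rangle=\langle f,Tf\rangle.$$
The negative index of $q$ is therefore at least $3N_D(\lambda)+n_0(T)$. ∎

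## 3. Billiards in a Lipschitz domain

Let $Z=\Omega\times S^2$, with $dz=dx\,d\omega$. On $\partial\Omega\times S^2$ put $d\sigma=|\omega\cdot\nu|\,dS\,d\omega$. The set $\Sigma$ of inward directions has measure $\pi|\partial\Omega|$.

By the area formula, almost every line meets $\partial\Omega$ in finitely many points, all of them transversal crossings at points of differentiability. The same formula gives $dz=d\sigma\,ds$ along chords. It also shows that following a chord and reflecting is an almost everywhere defined, invertible, $\sigma$-preserving map of $\Sigma$.

By Poincaré recurrence, almost every trajectory has infinite length in both time directions. We obtain a measure-preserving billiard flow $\Phi^t$ on $Z$, defined almost everywhere.

Define $\eta$ by requiring the periodic points of $\Sigma$ to have measure $\eta\pi|\partial\Omega|$. Split $Z=Z_{\rm per}\cup Z_{\rm ap}$ into periodic and aperiodic points. For periodic $z$, let $\ell(z)$ be the least period and $p(z)$ the number of reflections per period. For any $z$, let $p_L(z)$ count the reflections at times in $(0,L)$. From $dz=d\sigma\,ds$ we get
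$$\int_{Z_{\rm per}}\frac p\ell\,dz=\eta\pi|\partial\Omega|,\qquad \int_{Z_{\rm ap}}p_L\,dz=L(1-\eta)\pi|\partial\Omega|.\tag{1}$$

**Lemma 4.** The periodic trajectories that lie in a plane form a null set.

*Proof.* Let $N_y$ be the normal line at $y\in\partial\Omega$, viewed in projective space. Put $\Gamma_c=\{y:c\in N_y\}$, and call $c$ a *centre* if $\Gamma_c$ has positive area. For $c\ne c'$, the set $\Gamma_c\cap\Gamma_{c'}$ lies in a line. So there are only countably many centres.

*Step 1. For almost every pair $(y,y')$ whose normal lines meet, both lines pass through a common centre.*

Suppose the exceptional pairs have positive measure. By Hölder's inequality and Fubini's theorem, there are $y_1,y_2,y_3$ with distinct normal lines, and a set $Y$ of positive area, such that all pairs $(y_k,y')$ with $y'\in Y$ are exceptional.

The points whose normal line lies in a given smooth surface form a null set, by the agreement of tangent planes. If the three lines $N_{y_k}$ are pairwise skew, their common transversals lie in a smooth quadric, which is a contradiction.

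Otherwise two of them meet at a point $c$. A line meeting both lies in their plane or passes through $c$. So almost all of $Y$ lies in $\Gamma_c$, and $c$ is a common centre. This is again a contradiction.

*Step 2.* Suppose the lemma fails. All normal lines along a planar trajectory lie in its plane. Moreover, the distribution of pairs of consecutive reflection points is absolutely continuous with respect to $dS\,dS$. By Step 1 there is therefore a set $A\subset\Sigma$ of positive measure consisting of periodic trajectories with a fixed number $p$ of reflections, whose reflection points $y_1,\dots,y_p$ all lie in one fixed $\Gamma_c$.

If $c$ is at infinity, the velocity component perpendicular to the common normal direction is conserved. It must vanish, which describes a null set. So take $c=0$.

The angular momentum $x\times\omega$ is then conserved. Let $b$ be its length, put $r_k=|y_k|$, and write $\nu(y_k)=\varepsilon_ky_k/r_k$ with $\varepsilon_k=\pm1$. Almost everywhere, $0<b<r_k$.

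At $y_k$ the direction turns through the angle $2\varepsilon_k\arccos(b/r_k)$. The quantity $x\cdot\omega$ grows at unit speed along chords and jumps by $-2\varepsilon_k\sqrt{r_k^2-b^2}$ at $y_k$. Hence
$$G(b,r):=\sum_k\varepsilon_k\arccos(b/r_k)\in\pi\mathbb Z,\qquad \ell=2\sum_k\varepsilon_k\sqrt{r_k^2-b^2}.\tag{2}$$

Shrink $A$ so that the signs and the value of $G$ are fixed, and each $y_k$ lies on a fixed $C^1$ surface $S_k$ with tangent plane $y_k^\perp$ there. By Lusin's theorem we may also assume that the $y_k$ depend continuously on the initial point in $A\subset S_1\times S^2$.

Apply the implicit function theorem successively, intersecting the ray with $S_k$ and reflecting its direction in $y_k^\perp$. This extends the $y_k$ to $C^1$ functions near a density point of $A$. On $A$ we have $dr_k=0$ and $db\neq0$.

A $C^1$ function that is constant on a set has zero differential almost everywhere on that set. By induction, $\partial_b^nG=0$ for all $n\ge1$ at almost every point of $A$ in this neighbourhood. At such a point, analyticity gives
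$$\sum_k\varepsilon_k(r_k^2-\beta^2)^{-1/2}=0\qquad\text{for all }|\beta|<\min_k r_k.$$
Terms with distinct radii are linearly independent, so the signs belonging to each radius sum to zero. Then (2) gives $\ell=0$, a contradiction. ∎

For a periodic trajectory, let $Q=R_p\cdots R_1\in O(3)$ be the product of its linear reflections, and put $h=\operatorname{rank}(Q-1)$. Since $Q$ fixes the initial direction, $h\le2$. Also $h\equiv p\pmod2$.

A nonplanar trajectory has $p\ge4$. If $p=4$ and $Q=1$, then $R_2R_1=R_3R_4$, so the four normals are perpendicular to a common nonzero vector. The velocity component along that vector is conserved, hence zero, and the trajectory is planar.

By Lemma 4, almost every periodic trajectory thus has $(p,h)=(4,2)$, or $(p,h)=(5,1)$, or $p\ge6$. In each case
$$\frac{p+h}2-2\ge\frac p6.\tag{3}$$

## 4. The one-dimensional model

A *loop* $\gamma$ consists of a length $\ell$, a piecewise constant $\ell$-periodic function $\omega:\mathbb R\to S^2$, and a phase $\theta\in[0,2\pi)$. Let $D=-i\,d/ds$ act in $L^2(0,\ell)$ on functions satisfying $f(s+\ell)=e^{i\theta}f(s)$. Its eigenvalues are $(\theta+2\pi n)/\ell$, $n\in\mathbb Z$. Put
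$$T_\gamma[g]=g(D)-\sum_j\omega_jg(D)\omega_j,\qquad T_\gamma(E)=T_\gamma[(\cdot-E)^{-1}]\quad(E\notin\operatorname{spec}D).$$

**Lemma 5.**

(a) Suppose $\omega$ is the direction along one period of a periodic trajectory. Then $n_0(T_\gamma(E))\ge(p-h)/2$. If $\theta=0$, then $n_0(T_\gamma(E))=(p+h)/2$ for all $E<0$ sufficiently close to $0$.

(b) Fix $L_0>0$. There are measurable functions $v_\delta\ge0$ on $Z$, increasing as $\delta\downarrow0$ to a limit at least $(p_{L_0}-9)/2$, with the following property. If $\ell=NL_0$ and $\omega(s)$ is the direction of $\Phi^sz$ for $0\le s<\ell$, then
$$n_\delta(T_\gamma(E))\ge\sum_{n=0}^{N-1}v_\delta(\Phi^{nL_0}z).$$

*Proof.* Conjugation by $e^{iEs}$ reduces us to $E=0$, with the phase replaced by $\theta-E\ell$ modulo $2\pi$. For this new phase $\theta\ne0$, put $c=\cot(\theta/2)$. The kernel of $D^{-1}$ on $(0,\ell)$ is $\frac12(c+i\operatorname{sgn}(s-s'))$.

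(a) Let $d_k$ be the jumps of $\omega$, at $s_1<\dots<s_p$. For $f=D\psi$, put $\psi_k=\psi(s_k)$ and $W=\omega\psi-D^{-1}(\omega f)$. Then $W$ is piecewise constant with jumps $d_k\psi_k$:
$$W(s)=-\frac i2\sum_k\big(c+i\operatorname{sgn}(s-s_k)\big)d_k\psi_k.\tag{4}$$
Let $W_k$ be the mean of $W(s_k+)$ and $W(s_k-)$. The mean of $\omega(s_k\pm)$ is perpendicular to $d_k$, so $\omega\cdot W$ jumps by $d_k\cdot W_k$. Integration by parts gives
$$\langle f,T_\gamma(0)f\rangle=\int_0^\ell\bar f\,\omega\cdot W\,ds=-i\sum_k\bar\psi_k\,d_k\cdot W_k=-\frac12\sum_{k,l}\bar\psi_k(M_c)_{kl}\psi_l,\tag{5}$$
where
$$(M_c)_{kl}=(d_k\cdot d_l)\big(c+i\operatorname{sgn}(k-l)\big).$$
So $n_0(T_\gamma(0))$ is the positive index of $M_c$.

The vector $(\psi_k)$ lies in $\ker M_c$ exactly when every $d_k\cdot W_k$ vanishes. This says that $W(s_k+)=R_kW(s_k-)$ for every $k$. Since $W(\ell)=e^{i\theta}W(0)$, and this condition determines $W$ from its jumps,
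$$\dim\ker M_c=\dim\ker(Q-e^{i\theta}).\tag{6}$$

The matrices $M_c$ are nondecreasing in $c$. By (6), their nullities sum to $h$. So the positive index increases by exactly $h$ as $c$ runs from $-\infty$ to $+\infty$. Since $\overline{M_c}=-M_{-c}$, its two limiting values sum to $p$. They are therefore $(p-h)/2$ and $(p+h)/2$.

If the original phase is $0$ and $E\uparrow0$, then $c\to+\infty$. This proves (a).

(b) Consider $\psi\in H_0^1(0,L_0)$ with $\sum_kd_k\psi_k=0$. By (4), $W$ is supported in $[0,L_0]$, and (5) holds with the matrix $M_0$ formed from the jumps in $(0,L_0)$. Let $v_\delta(z)$ be the largest dimension of a space of such $\psi$ on which (5) is less than $-\delta\|\psi'\|^2$ for $\psi\ne0$.

The argument for (6) applies to any sequence of nonzero vectors $d_k$, so $\dim\ker M_0\le3$. As $\overline{M_0}=-M_0$, the positive index of $M_0$ is at least $(p_{L_0}-3)/2$. The constraint removes at most three dimensions.

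Repeat this construction on each interval $(nL_0,(n+1)L_0)$. Both $f$ and $W$ are supported in the corresponding interval. The resulting spaces are therefore mutually orthogonal, both in $L^2$ and for the form of $T_\gamma(0)$. ∎

## 5. An Egorov theorem on Lipschitz domains

For $\kappa\ge1$ put
$$a=\frac{H-\kappa^2}{2\kappa},\qquad U_t=e^{-ita},\qquad \Pi_R=1_{[-R,R]}(a).$$
On $\mathbb R^3$ put $a_0=(-\Delta-\kappa^2)/(2\kappa)$ and $U_t^0=e^{-ita_0}$.

### 5.1. A priori bounds

By Nečas' theorem, $\partial_\nu u\in L^2(\partial\Omega)$ for $u\in\operatorname{dom}H$. For smooth real vector fields $V$, Rellich's identity holds:
$$\int_{\partial\Omega}(V\cdot\nu)|\partial_\nu u|^2=\int_\Omega\Big(2\operatorname{Re}\big(\Delta u\,V\cdot\nabla\bar u+DV\nabla u\cdot\nabla\bar u\big)-\operatorname{div}V\,|\nabla u|^2\Big).$$
See [M, Theorem 4.24] and the density theorem in [MS, Appendix A].

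Choose $V$ with $V\cdot\nu\ge1$ almost everywhere. Substitute $\Delta u=-\kappa^2u-2\kappa au$ and integrate the $\kappa^2$ term by parts. This gives
$$\|\nabla u\|+\|\partial_\nu u\|_{L^2(\partial\Omega)}\le C\kappa(\|u\|+\|au\|).\tag{7}$$

Let $\varphi_k$ be orthonormal Dirichlet eigenfunctions. Duality in (7) yields
$$\sum_{|\sqrt{\lambda_k}-\kappa|\le R}\Big|\int_{\partial\Omega}v\,\partial_\nu\varphi_k\Big|^2\le C_R\kappa^2\|v\|^2_{L^2(\partial\Omega)}.$$
In Green's representation
$$\varphi_k(x)=\int_{\partial\Omega}\frac{e^{i\sqrt{\lambda_k}|x-y|}}{4\pi|x-y|}\,\partial_\nu\varphi_k(y)\,dS(y),$$
expand $e^{i(\sqrt{\lambda_k}-\kappa)|x-y|}$ in its power series and apply the preceding inequality termwise. We obtain
$$\sum_{|\sqrt{\lambda_k}-\kappa|\le R}|\varphi_k(x)|^2\le C_R\kappa^2\int_{\partial\Omega}\frac{dS(y)}{|x-y|^2}.\tag{8}$$

The last integral belongs to $L^1(\Omega)$. So $[s,s+1]$ contains $O((1+s)^2)$ of the numbers $\sqrt{\lambda_k}$. Summing over such intervals gives
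$$\operatorname{rank}\Pi_R\le C_R\kappa^2,\qquad \lim_{R\to\infty}\sup_{\kappa\ge1}\kappa^{-2}\operatorname{tr}\big((1-\Pi_R)(1+a^2)^{-4}\big)=0.\tag{9}$$

### 5.2. The limit space

Fix a sequence $\kappa\to\infty$ and a free ultrafilter on its indices. From now on, $\lim_\kappa$ denotes the limit along this ultrafilter.

Consider families $X=(X_\kappa)$ of operators on $L^2(\mathbb R^3)$ with $\|X\|_2=O(\kappa)$, and put
$$\langle X,Y\rangle=\lim_\kappa\kappa^{-2}\operatorname{tr}X^*Y.$$
Dividing by null vectors and completing gives a Hilbert space $\mathcal K$. Uniformly bounded families of operators act on it by left multiplication.

For $F\in C_c^\infty(\mathbb R^6)$, let $\operatorname{Op}(F)=F^w(x,-i\nabla/\kappa)$ be the Weyl quantization. By the semiclassical calculus [Z], these operators induce a $*$-representation $\mathsf M$ of $C_0(\mathbb R^6)$ on $\mathcal K$. The spectral theorem extends $\mathsf M$ to bounded Borel functions. Define the measure $\mu_X$ by $\mu_X(F)=\langle X,\mathsf M(F)X\rangle$.

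Let $\mathcal D$ consist of the families with range in $\operatorname{dom}H$, rank $O(\kappa^2)$, and $\|X\|+\|aX\|=O(1)$. It is invariant under $U_t$ and under multiplication by functions in $C_c^\infty(\mathbb R^3)$. Let $\mathcal H$ be its closure in $\mathcal K$.

On $\mathcal H$, the projections $\Pi_R$ converge strongly to $1$, and $U_t$ is a strongly continuous unitary group. By (9), $\Pi_R\in\mathcal H$, and $\chi(a)\in\mathcal H$ for continuous $\chi(E)=O(|E|^{-4})$.

For $X\in\mathcal D$, the operators $G=\kappa^{-1}\partial_\nu X$ are uniformly bounded into $L^2(\partial\Omega)$, by (7). Green's formula gives
$$a_0X=aX+\tfrac12G\,dS.\tag{10}$$
By pseudolocality, in operator norm,
$$\operatorname{Op}(F)a_0X=\operatorname{Op}(F)aX+O(\kappa^{-\infty})\qquad\text{for }F\in C_c^\infty(\Omega\times\mathbb R^3).\tag{11}$$

We also need the interior local Weyl law. Let $F$ be as in (11), and let $d$ be the distance from its spatial support to $\partial\Omega$. If $\chi$ is a Schwartz function with $\operatorname{supp}\hat\chi\subset(-d,d)$, then
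$$\lim_\kappa\kappa^{-2}\operatorname{tr}(\operatorname{Op}(F)\chi(a))=(2\pi)^{-3}\int_ZF\,dz\int_{\mathbb R}\chi.\tag{12}$$
Indeed, the counting bounds let us replace $\chi(a)$ by $\chi(\sqrt H-\kappa)+\chi(-\sqrt H-\kappa)$. This is a superposition of the operators $\cos(t\sqrt H)$ with $|t|<d$. Finite propagation speed lets us replace $H$ by the free Laplacian, for which the Fourier transform gives (12).

**Lemma 6.** For $X\in\mathcal H$ we have $\mu_X=m_X\,dz$, where $m_X\in L^1(Z)$ and $\int m_X=\|X\|_{\mathcal K}^2$. The operators $\mathsf M(F)$ preserve $\mathcal H$. Both $P_j$ and $P_j^*$ act on $\mathcal H$ as $\mathsf M(\omega_j)$.

*Proof.* First let $X=\Pi_RX\in\mathcal D$. By (8), no mass concentrates at $\partial\Omega$. By (7), none escapes to infinite frequency. Moreover, $\mu_X\le C\mu_{\Pi_R}$. Formula (12) with $\chi\ge1_{[-R,R]}$ bounds $\mu_{\Pi_R}$ locally by a multiple of $dz$. This proves the first assertion for such $X$, and the general case follows by density.

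Let $F$ be as in (11), and let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near its spatial support. The commutator $[a_0,\zeta\operatorname{Op}(F)]$ is uniformly bounded. So (11) gives $\zeta\operatorname{Op}(F)X\in\mathcal D$, and this family represents $\mathsf M(F)X$. Borel functions follow by bounded almost everywhere approximation.

For $X=\Pi_RX\in\mathcal D$ we have $\|P_jX+i\kappa^{-1}\partial_jX\|\to0$. Pairing with the vectors $\mathsf M(F)Y$, which are dense in $\mathcal H$, shows that the compression of $P_j$ to $\mathcal H$ is $\mathsf M(\omega_j)$. The same then holds for $P_j^*$.

We have $\sum P_j^*P_j\le1$. Also $\sum P_jP_j^*\le1$, because
$$\|P_j^*v\|=\sup_{0\ne u\in H_0^1}\frac{|\langle v,\partial_ju\rangle|}{\|\nabla u\|}\le\|\partial_j(-\Delta_{\mathbb R^3})^{-1/2}v\|.$$
Since already $\sum_j\|\mathsf M(\omega_j)X\|_{\mathcal K}^2=\|X\|_{\mathcal K}^2$, neither $P_jX$ nor $P_j^*X$ has a component orthogonal to $\mathcal H$. ∎

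### 5.3. Propagation

**Proposition 7.** On $\mathcal H$ we have $U_t^*\mathsf M(F)U_t=\mathsf M(F\circ\Phi^t)$ for every $F\in L^\infty(Z)$.

*Proof.* Let $X\in\mathcal D$, and extend $m=m_X$ by zero to $\mathbb R^3\times S^2$.

*Step 1: interior transport.* For real $F$, define $\dot m$ by
$$\int F\dot m\,dz=2\operatorname{Im}\langle X,\mathsf M(F)aX\rangle.$$
Lemma 6 and Cauchy–Schwarz show that $\dot m\in L^1(Z)$. The identity $i[a_0,\operatorname{Op}(F)]=\operatorname{Op}(\xi\cdot\nabla_xF)$ and (11) give
$$\omega\cdot\nabla_xm=-\dot m\quad\text{in }Z.\tag{13}$$
So $m$ is absolutely continuous on almost every chord, up to its endpoints. The endpoint values define a function $m^\partial\ge0$ on $\partial\Omega\times S^2$. We will show that $m^\partial$ is invariant under reflection.

*Step 2: a Fourier bound.* For $0<t\le1$ let $w_t=(U_t^0-1)X$. The free group intertwines $\mathsf M$ with the free flow. Hence $\mu_{w_t}$ has full mass and has a density $e_t$ on $\mathbb R^3\times S^2$.

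Write $\widehat G(\xi)$ for the linear functional $f\mapsto\int e^{-i\xi\cdot y}(Gf)(y)\,dS(y)$. Its norm is at most $\|G\||\partial\Omega|^{1/2}$. By (10),
$$w_t=b_t\,aX+\tfrac12b_t(G\,dS),\qquad b_t=\frac{e^{-ita_0}-1}{a_0}.$$
The first summand has $\mathcal K$-norm $O(t)$.

The operator $b_t$ is a radial Fourier multiplier. Consider the measure $\kappa^{-2}t^{-1}|b_t(s)|^2s^2ds$ on $(0,\infty)$, and substitute $E=(s^2-\kappa^2)/(2\kappa)$. As $\kappa\to\infty$, its total mass tends to
$$t^{-1}\int_{\mathbb R}4E^{-2}\sin^2(tE/2)\,dE=2\pi,$$
and its mass outside $[\kappa/2,2\kappa]$ tends to zero.

Plancherel's theorem now gives $\|w_t\|_{\mathcal K}^2=O(t)$. For $F\in C(S^2)$ it also gives
$$t^{-1}|\mu_{w_t}(F)|\le C\lim_\kappa\sup_{\kappa/2\le s\le2\kappa}\Big|\int_{S^2}F(\omega)\|\widehat G(s\omega)\|^2d\omega\Big|+O(\sqrt t),\tag{14}$$
where $C$ is an absolute constant.

*Step 3: the boundary values.* We claim that $m^\partial\in L^1(\sigma)$ and
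$$\lim_{t\downarrow0}t^{-1}\mu_{w_t}(F)=\int_{\partial\Omega\times S^2}F(\omega)\,m^\partial\,d\sigma.\tag{15}$$

Let $O_t$ be the open set of $(x,\xi)$ for which the segment $[x-t\xi,x]$ lies in $\Omega$. Apply a symbol supported in $O_t$ to $w_t=-i\int_0^tU_s^0a_0X\,ds$, move it through $U_s^0$, and use (11). This gives $\mu_{w_t}(O_t)\le t^2\|aX\|_{\mathcal K}^2$. So $O_t$ does not contribute to (15).

If $x\notin\Omega$, then $e_t(x,\omega)=m(x-t\omega,\omega)$. If $x-t\omega\notin\Omega$, then $e_t(x,\omega)=m(x,\omega)$. Almost every oriented line has finitely many crossings, so along it
$$t^{-1}\int_{\text{line}\setminus O_t}e_t\longrightarrow\sum_{\text{crossings}}m^\partial.$$
Fatou's lemma and $\|w_t\|_{\mathcal K}^2=O(t)$ give $m^\partial\in L^1(\sigma)$.

In all cases $e_t\le2m(x,\omega)+2m(x-t\omega,\omega)$. Outside $O_t$, these two terms involve only points within distance $t$ of an end of a chord. Therefore
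$$t^{-1}\int_{\text{line}\setminus O_t}e_t\le4\sum_{\text{chords}}\sup m\le4\sum_{\text{crossings}}m^\partial+4\int_{\text{line}}|\dot m|.$$
The right side is integrable over lines. Dominated convergence proves (15).

*Step 4: reflection.* Almost every $y_0\in\partial\Omega$ has the following properties, where $B_r=B(y_0,r)$ and $\nu_0=\nu(y_0)$.

- There is a $C^1$ surface $S$ through $y_0$, with normal $\nu_0$ there, such that $|(\partial\Omega\setminus S)\cap B_r|=o(r^2)$.
- The point $y_0$ is a Lebesgue point of the $L^1(S^2)$-valued function $y\mapsto m^\partial(y,\omega)|\omega\cdot\nu(y)|$.
- $\lim_\kappa\kappa^{-2}\|1_{B_r}G\|_2^2=O(r^2)$.

For the last property, note that the measures $B\mapsto\kappa^{-2}\|1_BG\|_2^2$ have a finite weak limit. That limit has finite upper density almost everywhere.

Let $F\in C^\infty(S^2)$ be odd under reflection in $\nu_0^\perp$ and vanish near the equator $\nu_0^\perp\cap S^2$. Put $K(x)=\int F(\omega)e^{i\omega\cdot x}d\omega$. By oddness, $K=0$ on $\nu_0^\perp$. By nonstationary phase, $\nabla K$ decays rapidly in a fixed cone around that plane.

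For $y,y'\in S\cap B_r$ we have $|(y-y')\cdot\nu_0|\le\epsilon_r|y-y'|$, where $\epsilon_r\to0$. So for small $r$ and $\kappa/2\le s\le2\kappa$,
$$|K(s(y-y'))|\le C\epsilon_r(1+\kappa|y-y'|)^{-3}.$$
The operator $K_s$ with this kernel on $L^2(\partial\Omega\cap S\cap B_r)$ therefore satisfies $\|K_s\|_2\le C\epsilon_rr/\kappa$.

Choose $\zeta_r\in C_c^\infty(B_r)$ with $0\le\zeta_r\le1$ and $\zeta_r=1$ on $B_{r/2}$. Put $G_r=1_S\zeta_rG$. Then
$$\Big|\int F(\omega)\|\widehat{G_r}(s\omega)\|^2d\omega\Big|=|\operatorname{tr}G_r^*K_sG_r|\le\|K_s\|_2\|G_r\|\|G_r\|_2.$$
After taking the supremum in $s$ and the limit in $\kappa$, this is $O(\epsilon_rr^2)$.

By Cauchy–Schwarz, $\|\widehat{\zeta_rG}\|=O(r)$ and $\|\widehat{\zeta_rG}-\widehat{G_r}\|=o(r)$, uniformly in $\xi$ and $\kappa$. Applying (14) and (15) to $\zeta_rX$ therefore gives
$$\int\zeta_r^2F\,m^\partial\,d\sigma=o(r^2).$$
The Lebesgue point property yields $\int F(\omega)m^\partial(y_0,\omega)|\omega\cdot\nu_0|\,d\omega=0$. This holds for all $F$ as above, so $m^\partial(y_0,\cdot)$ is invariant under reflection.

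*Step 5: conclusion.* By Steps 1 and 4, $m_X$ is absolutely continuous along almost every billiard trajectory, including across reflections. Its derivative along the flow is $-\dot m_X\in L^1(Z)$.

If $X=\Pi_RX$, then $t\mapsto m_{U_tX}$ is differentiable in $L^1(Z)$, with derivative $\dot m_{U_tX}$. Hence $m_{U_tX}\circ\Phi^t$ is independent of $t$. Density and polarization finish the proof. ∎

## 6. A trace formula

By cyclicity of the trace, $\langle\chi_1(a),\mathsf M(F)\chi_2(a)\rangle$ depends only on $F$ and $\bar\chi_1\chi_2$. It is nonnegative when both are nonnegative. So there is a positive Radon measure $\rho$ on $Z\times\mathbb R$ with
$$\langle\chi_1(a),\mathsf M(F)\chi_2(a)\rangle=\int F(z)\bar\chi_1(E)\chi_2(E)\,d\rho.\tag{16}$$
By (9), this holds for continuous $\chi_1,\chi_2=O(|E|^{-4})$.

Lemma 6 lets us write $d\rho=(2\pi)^{-3}dz\,d\rho_z(E)$, with each $\rho_z$ a tempered positive measure. Proposition 7 shows that $\rho$ is invariant under $\Phi^t$.

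**Lemma 8.** For almost every aperiodic $z$, $\rho_z$ is Lebesgue measure. For almost every periodic $z$, it is $2\pi/\ell(z)$-periodic with mean density $1$.

*Proof.* Apply (12) to a countable dense family of test functions. For almost every $z$ this gives $\hat\rho_z=2\pi\delta_0$ near $0$. Testing on translates of a nonnegative band-limited function then shows that $\sup_E\rho_z([E,E+1])<\infty$.

Next we show that, almost everywhere,
$$\operatorname{supp}\hat\rho_z\subset\{t:\Phi^tz=z\}.\tag{17}$$
Let $V$ belong to a countable base of $Z$, and let $I$ be an open interval with rational endpoints. Let $B$ be any measurable subset of
$$B_{V,I}=\{z\in V:\Phi^tz\notin V\text{ for all }t\in I\}.$$
Let $\chi(E)=\int\phi(t)e^{-itE}dt$ with $\phi\in C_c^\infty(I)$. Proposition 7 gives $\mathsf M(1_B)\chi(a)\mathsf M(1_B)=0$ on $\mathcal H$.

Write $\chi=\chi_1\chi_2$ with $\chi_1=(1+E^2)^{-2}$. For real $F\in C_c^\infty$, cyclicity gives
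$$\langle\mathsf M(F)\Pi_R,\chi(a)\mathsf M(F)\Pi_R\rangle=\langle\mathsf M(F)\chi_1(a),\Pi_R\mathsf M(F)\chi_2(a)\rangle.$$
By Lemma 6 this extends to $F=1_B$, for which the left side vanishes. Letting $R\to\infty$ gives $\int_{B\times\mathbb R}\chi\,d\rho=0$. Thus $\hat\rho_z$ vanishes on $I$ for almost every $z\in B_{V,I}$. Every pair $(z,t)$ with $\Phi^tz\ne z$ lies in some $B_{V,I}\times I$, which proves (17).

Isolate one point of $\operatorname{supp}\hat\rho_z$ by a smooth cutoff. The inverse Fourier transform of the result is a polynomial times an exponential. It is bounded, because it is the convolution of $\rho_z$ with a Schwartz function. So no derivatives of Dirac masses occur. Hence $\hat\rho_z=2\pi\delta_0$ in the aperiodic case, and $\hat\rho_z=\sum_nc_n\delta_{n\ell}$ with $c_0=2\pi$ in the periodic case. ∎

For $L>0$ we now define a measure $\Lambda_L$ on loops. Take $\ell=\ell(z)$ for periodic $z$ and $\ell=L$ for aperiodic $z$. Let $\omega(s)$ be the direction of $\Phi^sz$ on $[0,\ell)$, extended periodically. By Lemma 8,
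$$\rho_z=\frac{2\pi}\ell\int\sum_{n\in\mathbb Z}\delta_{(\theta+2\pi n)/\ell}\,d\vartheta_z(\theta)$$
for a probability measure $\vartheta_z$ on $[0,2\pi)$. This measure is uniform when $z$ is aperiodic. Put
$$d\Lambda_L=(2\pi)^{-2}\ell^{-1}dz\,d\vartheta_z(\theta).$$

The periodic part $\Lambda_{\rm per}$ does not depend on $L$. The limit of the eigenvalue counting measures of $a$, normalized by $\kappa^{-2}$, is the locally finite measure
$$\mathcal N(J)=\rho(Z\times J)=\int\#(\operatorname{spec}D\cap J)\,d\Lambda_L.\tag{18}$$

Define $T[g]=g(a)-\sum_jP_j^*g(a)P_j$.

**Proposition 9.** For real $g\in C_c^\infty(\mathbb R)$ and $\delta>0$,
$$\lim_\kappa\kappa^{-2}n_\delta(T[g])\ge\limsup_{L\to\infty}\int n_{2\delta}(T_\gamma[g])\,d\Lambda_L.$$

*Proof.* We first show that, for every $N\ge1$,
$$\lim_\kappa\kappa^{-2}\operatorname{tr}T[g]^N=\lim_{L\to\infty}\int\operatorname{tr}T_\gamma[g]^N\,d\Lambda_L.\tag{19}$$
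After a cyclic permutation, each term on the left has the form $\operatorname{tr}(Y_1g(a)\cdots Y_Ng(a))$, with $Y_k\in\{1,P_j,P_j^*,P_jP_l^*\}$. By Lemma 6, $Y_k$ acts on $\mathcal H$ as $\mathsf M(F_k)$, where $F_k$ is the corresponding monomial in $\omega$.

Insert $g(a)=\int\check g(t)U_t\,dt$ in the first $N-1$ factors, and put $\tau_k=t_1+\dots+t_{k-1}$. By Proposition 7 and (16), the normalized trace has the limit
$$\int_{\mathbb R^{N-1}}\prod_{k<N}\check g(t_k)\int\prod_{k\le N}F_k(\Phi^{-\tau_k}z)\;e^{-i\tau_NE}g(E)\,d\rho\,dt.$$

On a loop, $e^{-itD}$ is a translation and the eigenfunctions of $D$ have constant modulus. So the integrated loop trace is the same expression, with the product of the $F_k$ replaced by
$$\ell^{-1}\int_0^\ell\prod_kF_k(\omega(s-\tau_k))\,ds.$$
By invariance of $\rho$, the periodic contributions agree exactly.

For aperiodic $z$, the last integrand equals $\prod_kF_k(\Phi^{s-\tau_k}z)$ except on a set of $s$ of length at most $2\sum_k|t_k|$. Invariance and the rapid decay of $\check g$ make the total error $O(1/L)$. This proves (19).

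All the operators involved have norm at most $2\sup|g|$. Choose a continuous $\phi$ with $1_{(-\infty,-2\delta)}\le\phi\le1_{(-\infty,-\delta)}$. Approximate $\phi(x)/x^2$ uniformly by polynomials on the common spectral interval, and control the error by the case $N=2$. Then (19) holds with $x^N$ replaced by $\phi(x)$, which proves the proposition. ∎

## 7. Proofs of the main results

*Proof of Theorem 1.* Choose the sequence $\kappa$ so that $\lambda=\kappa^2$ realizes the lower limit in the theorem. Call that limit $\mathcal L$.

Take $E<0$ which is neither an atom of $\mathcal N$ nor an eigenvalue of any of the operators $a$. This excludes only countably many values. Put $T(E)=T[(\cdot-E)^{-1}]$. Lemma 3 at $\kappa^2+2\kappa E$, together with the monotonicity of $N_M$, gives
$$\mathcal L\ge\lim_\kappa\kappa^{-2}n_0(T(E))-2\mathcal N([E,0]).\tag{20}$$

Given $\delta,\tau>0$, choose a real $g\in C_c^\infty$ with $|g(x)-(x-E)^{-1}|\le\delta/2$ for $|x-E|\ge\tau$. Then $T[g]-T(E)$ is a sum of two operators. One has norm at most $\delta$. The other has rank at most four times the number of eigenvalues of $a$ in $(E-\tau,E+\tau)$. The same holds on almost every loop.

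Proposition 9 and (18) therefore give
$$\lim_\kappa\kappa^{-2}n_0(T(E))\ge\limsup_{L\to\infty}\int n_{3\delta}(T_\gamma(E))\,d\Lambda_L-8\mathcal N([E-\tau,E+\tau]).$$
The last term vanishes as $\tau\downarrow0$.

Take $L$ through multiples of $L_0$. By Lemma 5(b), the aperiodic part of the integral is at least
$$(2\pi)^{-2}L_0^{-1}\int_{Z_{\rm ap}}v_{3\delta}\,dz.$$
Let $\delta\downarrow0$ and then $L_0\to\infty$. Monotone convergence, (1) and (20) yield
$$\mathcal L\ge(1-\eta)\frac{|\partial\Omega|}{8\pi}+\int n_0(T_\gamma(E))\,d\Lambda_{\rm per}-2\mathcal N([E,0]).$$

Now let $E\uparrow0$ through admissible values. By (18),
$$\mathcal N([E,0])\to\mathcal N(\{0\})=\Lambda_{\rm per}(\{\theta=0\}).$$
Since $h\le2$, Lemma 5(a) and (3) give, almost everywhere,
$$\liminf_{E\uparrow0}n_0(T_\gamma(E))\ge\frac{p+h}2-2+2\cdot1_{\{\theta=0\}}\ge\frac p6+2\cdot1_{\{\theta=0\}}.$$
Fatou's lemma and (1) now give
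$$\mathcal L\ge(1-\eta)\frac{|\partial\Omega|}{8\pi}+\frac1{6(2\pi)^2}\int_{Z_{\rm per}}\frac p\ell\,dz=(1-\eta)\frac{|\partial\Omega|}{8\pi}+\eta\frac{|\partial\Omega|}{24\pi}.\qquad∎$$

*Proof of Corollary 2.* Weyl's law gives $\lambda_k\sim(6\pi^2k/|\Omega|)^{2/3}$. The isoperimetric inequality gives $|\partial\Omega|\ge(36\pi)^{1/3}|\Omega|^{2/3}$. Since $N_D(\lambda_k)\ge k$, Theorem 1 implies
$$\liminf_{k\to\infty}\frac{N_M(\lambda_k)-2k}{k^{2/3}}\ge\Big(\frac{3\pi^2}{32}\Big)^{1/3}=0.974\ldots$$
This proves the first inequality.

For the second, take $c_\Omega=\min\{0.97,k_0^{-2/3}\}$. For $k\le k_0$ the assertion is then Rohleder's inequality $\alpha_{2k+1}\le\lambda_k$. ∎

## 8. Examples and sharpness

The Maxwell spectra of boxes and balls used below are classical; see [CD].

**Polyhedra.** Fix a finite sequence of faces, and let $x\mapsto Qx+b$ be the product of the affine reflections in them. A periodic trajectory with this itinerary has $Q\omega=\omega$. If $Q=1$, unfolding the trajectory shows that $b\ne0$ and that $\omega$ is parallel to $b$. In either case $\omega$ lies in a null subset of $S^2$. Hence $\eta=0$.

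**Boxes.** For side lengths $L_1,L_2,L_3$, both spectra consist of numbers $\pi^2\sum_j n_j^2/L_j^2$. A triple of positive integers gives one Dirichlet mode and two Maxwell modes. A triple of nonnegative integers with exactly one zero gives one Maxwell mode and no Dirichlet mode. Counting the latter triples gives
$$\#\{k:\alpha_k\le\lambda\}-2N_D(\lambda)\sim\frac{|\partial\Omega|}{8\pi}\lambda.$$
So equality holds in the first inequality of Theorem 1. Since $N_D(\lambda_k)=k+O(k^{2/3})$ by (9), the exponent in Corollary 2 cannot be increased.

**The unit ball.** Let $j_l$ be the spherical Bessel functions, and let $x_0=4.493\ldots$ be the first positive zero of $j_1$. Then $\lambda_2=\lambda_3=\lambda_4=x_0^2$.

The Maxwell eigenvalues are the squares of the positive zeros of $j_l$ and of $(xj_l(x))'$, for $l\ge1$, each with multiplicity $2l+1$. The only such zeros below $x_0$ are the first zeros of $(xj_1)'$ and $(xj_2)'$, approximately $2.744$ and $3.870$. The first zero of $(xj_3)'$ is approximately $4.973$.

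Thus exactly $3+5=8$ Maxwell eigenvalues lie below $x_0^2$, and $x_0^2$ is itself a Maxwell eigenvalue. Hence $\alpha_9=\lambda_4$.
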